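\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newterm}{\textsf}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Db}{\operatorname{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\operatorname{D}_{\mathrm{sg}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
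\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}
\newcommand{\dg}{\mathrm{deg}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[The Batyrev--Nill Conjecture]{A short proof of the Batyrev--Nill conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Favero and Kelly that Batyrev--Borisov double mirrors are derived equivalent, as conjectured by Batyrev and Nill. Direct computations with Koszul and \v{C}ech complexes take the place of linear Koszul duality, the general theory of derived categories of GIT quotients, and the secondary fan. The proof works over any field.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry pairs Calabi--Yau manifolds so that the symplectic geometry of one is reflected in the complex geometry of the other. In Kontsevich's formulation \cite{Kon95}, the Fukaya category of a manifold is equivalent to the derived category of coherent sheaves on its mirror. A manifold can have several mirrors, and one therefore expects all of them to be derived equivalent.

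For complete intersections in toric varieties, mirrors are supplied by the construction of Batyrev and Borisov \cite{Bor93, BB96}. Batyrev and Nill observed that translating the summands of a nef partition preserves the complete intersection but can change its mirror. They conjectured that the resulting \newterm{double mirrors} are derived equivalent (Conjecture 5.3 of \cite{BN08}). Li showed that double mirrors are birational under mild hypotheses \cite{Li16}, and Favero and Kelly proved the conjecture \cite{FK17}. Here we give a simpler proof of their theorem, assuming only textbook algebraic geometry and general facts about triangulated categories.

\subsection{Results}

Let $\kappa$ be a field. The nef partitions that define a pair of double mirrors have the same Cayley cone $\sigma$, which is a reflexive Gorenstein cone of some index $r$. They correspond to two splittings
\[
\dg^\vee=e_1+\dots+e_r=e_1'+\dots+e_r'
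\]
of its degree element. Attach a coefficient in $\kappa$ to each lattice point of degree one in $\sigma$. Each splitting sorts these coefficients into $r$ equations on a toric Fano variety. After choosing projective simplicial crepant refinements $\Sigma$ and $\Sigma'$ of the two fans, we obtain closed substacks $\cZ\subseteq\cX_\Sigma$ and $\cZ'\subseteq\cX_{\Sigma'}$ of smooth toric stacks. Section~\ref{sec: cones} gives the precise definitions.

\begin{theorem}[= Theorem~\ref{thm: main}]
If $\cZ$ and $\cZ'$ have the expected dimension $\dim\sigma-2r$, then
\[
\Db(\coh\cZ)\cong\Db(\coh\cZ').
\]
\end{theorem}

No smoothness or genericity is assumed. The statement contains the main theorem of \cite{FK17}, where $\kappa$ is algebraically closed of characteristic zero.

Favero and Kelly, following \cite{HHP08, HW12}, replace the equations $f_1,\dots,f_r$ by the single equation $w=\sum u_if_i$ and then vary a GIT quotient. Their proof has three substantial inputs. The first is an equivariant form of the theorem of Isik and Shipman \cite{Isi13, Shi12}, which rests on linear Koszul duality for sheaves of dg algebras \cite{MR10} or on categories of factorizations. The second is the wall-crossing theorem of Herbst and Walcher \cite{HW12}, in the geometric form given by \cite{HL15, BFK19}. The third is the correspondence between regular triangulations and chambers of the secondary fan. Borisov and Li \cite{BL18} later streamlined the toric setup, again relying on factorizations and on \cite{BFK19}.

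We keep the passage to the hypersurface $w=0$ and the variation of the quotient, but we need none of these three inputs. The reasons are as follows.

\begin{enumerate}[a)]
\item The function $w$ is symmetric in $u$ and $f$. One lemma on Koszul homology, applied to $f$ and then to $u$, embeds $\Db(\coh\cZ)$ in the category of singularities of the hypersurface. Modulo perfect complexes, every object can be made to have cohomology sheaves of the form $F[u_1,\dots,u_r]$. The equation $w=0$ then forces $f_iF=0$, so the embedding is an equivalence.
\item At a wall, only line bundles have to be compared, provided one works in the unbounded derived category. Boundedness and coherence can be tested afterwards on the smooth ambient space. We never have to construct a lift of a coherent complex to a window.
\item Any sufficiently fine hyperplane arrangement can serve as the set of walls. Only the first and last chambers need a toric description, and an ample polytope provides it.
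\end{enumerate}

Several of the ingredients are borrowed. In a), the functor is Shipman's and is the affine analogue of one in \cite{Orl06}, the resolution is Tate's \cite{Tat57}, and the separation of free modules by the sign of their degree comes from Orlov \cite{Orl09}. The closest earlier arguments concern complete intersection rings. For these, Herbst and Walcher obtain the equivalence from Eisenbud's higher homotopies \cite{HW12}, and Burke and Stevenson deduce it from the two papers of Orlov \cite{BS15}. In b), the window of line bundles and the two computations with it go back to \cite{VdB04, Kaw05, HHP08, Seg11}. The idea of controlling a hypersurface by pushing forward to the ambient space appears in \cite{BP10} and in Proposition 5.5 of \cite{HL15}. Finally, we use one group for both splittings, as in \cite{BL18}.

\subsection{Plan of the Paper}

Section~\ref{sec: prelim} defines the double mirrors and fixes conventions for derived categories. Sections~\ref{sec: sing}, \ref{sec: walls} and~\ref{sec: toric} carry out a), b) and c), respectively. Section~\ref{sec: proof} combines them.

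\section{Preliminaries}\label{sec: prelim}

\subsection{Cones and Double Mirrors}\label{sec: cones}

Let $\oM$ and $\oN$ be dual lattices, and let $\sigma\subseteq\oM_\R$ be a strictly convex rational polyhedral cone of full dimension.

\begin{definition}
The cone $\sigma$ is \newterm{reflexive Gorenstein of index $r\geq1$} if there are $\dg\in\oM$ and $\dg^\vee\in\oN$ with $\ang{\dg,\dg^\vee}=r$ such that $\sigma$ and $\sigma^\vee$ are generated by the finite sets
\[
\mu:=\{m\in\sigma\cap\oM\mid\ang{m,\dg^\vee}=1\},\qquad
\nu:=\{v\in\sigma^\vee\cap\oN\mid\ang{\dg,v}=1\}.
\]
A \newterm{splitting} is a decomposition $\dg^\vee=e_1+\dots+e_r$ with $e_i\in\nu$.
\end{definition}

Fix a splitting. Each $m\in\mu$ pairs to $1$ with exactly one $e_i$ and to $0$ with the others, which gives a partition $\mu=\mu_1\sqcup\dots\sqcup\mu_r$. No $\mu_i$ is empty because $\mu$ spans $\oM_\R$. Hence the $e_i$ are part of a basis of $\oN$. Put $N:=\oN/\sum\Z e_i$, and let $M\subseteq\oM$ be the dual lattice.

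The cone $\sigma$ is the Cayley cone of the polytopes $\Delta_i:=\operatorname{Conv}(\mu_i)$. Conversely, a presentation of $\sigma$ as the Cayley cone of $r$ lattice polytopes gives a splitting, formed by the $r$ Cayley coordinates. The Minkowski sum $\Delta:=\sum\Delta_i$ is the slice of $\sigma$ on which every $e_i$ equals $1$. Therefore
\[
\Delta-\dg=\{m\in M_\R\mid\ang{m,v}\geq-1\text{ for all }v\in\nu\},
\]
so this lattice polytope is reflexive.

\begin{definition}
A fan $\Sigma$ in $N_\R$ is \newterm{admissible} if it is a projective simplicial refinement of the normal fan of $\Delta-\dg$, and the primitive generator $n_\rho$ of each ray $\rho\in\Sigma(1)$ has minimum $-1$ on $\Delta-\dg$.
\end{definition}

The last condition says that the refinement is crepant. By reflexivity, it holds for the rays of the normal fan. Thus the refinements without new rays used in Section 6 of \cite{FK17} are admissible, and so are Batyrev's maximal projective crepant partial desingularizations.

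Adding $te_i$ to an element of $\oN_\R$ adds $t$ to its values on $\Delta_i$ and does not affect its values on the other $\Delta_j$. So each $n\in N_\R$ has a unique lift $\tilde n\in\oN_\R$ whose minimum on every $\Delta_i$ is $0$, and $\tilde n$ is integral if $n$ is. For an admissible fan $\Sigma$, put $v_\rho:=\tilde n_\rho$. This lattice point lies in $\sigma^\vee$ and has minimum $0$ on $\Delta$. Crepancy then gives $\ang{\dg,v_\rho}=1$, so $v_\rho\in\nu$.

The \newterm{Cox stack} of $\Sigma$ is $\cX_\Sigma:=[U_\Sigma/G_\Sigma]$. Here $U_\Sigma\subseteq\A^{\Sigma(1)}$ consists of the points whose vanishing coordinates are indexed by rays of a single cone, and $G_\Sigma$ is the kernel of the map $\gm^{\Sigma(1)}\to N\otimes\gm$ given by the $n_\rho$. For $c=(c_m)\in\kappa^\mu$, set
\[
w_i:=\sum_{m\in\mu_i}c_m\prod_{\rho\in\Sigma(1)}z_\rho^{\ang{m,v_\rho}}.
\]
This is the section $\sum_{m\in\mu_i}c_mx^m$ of the nef line bundle attached to $\Delta_i$, written in Cox coordinates. We define
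\begin{equation}\label{eq: Z}
\cZ:=\{w_1=\dots=w_r=0\}\subseteq\cX_\Sigma.
\end{equation}
Its expected dimension is $\dim\sigma-2r$. A second splitting and an admissible fan $\Sigma'$ for it give, with the same $c$, the double mirror $\cZ'\subseteq\cX_{\Sigma'}$.

\subsection{Derived Categories}

We use three standard facts about a triangulated category $\mathcal T$. In the first two, $\mathcal T$ has direct sums and $\mathcal G$ is a set of \newterm{compact generators}. This means that the functors $\Hom(P[i],-)$, for $P\in\mathcal G$ and $i\in\Z$, commute with direct sums and together detect nonzero objects. A triangulated subcategory is \newterm{localizing} if it is closed under direct sums.

\begin{enumerate}
\item[(T1)] The only localizing subcategory containing $\mathcal G$ is $\mathcal T$ (Lemma 2.2.1 of \cite{SS03}).
\item[(T2)] Suppose an exact functor out of $\mathcal T$ preserves direct sums, takes $\mathcal G$ to a set of compact generators, and is bijective on $\Hom(P,P'[i])$ for all $P,P'\in\mathcal G$ and $i\in\Z$. Then it is an equivalence. (Apply (T1) to the second argument of $\Hom$, then to the first, and then to the essential image.)
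\item[(T3)] Passing to a Verdier quotient $\mathcal T/\mathcal P$ does not change $\Hom(E,E')$ if either $\Hom(E,\mathcal P)=0$ or $\Hom(\mathcal P,E')=0$ (Section II.2.3 of \cite{Ver96}).
\end{enumerate}

Let a diagonalizable group $\Gamma$ with character group $L$ act diagonally on an affine space, so that the coordinate ring is $L$-graded. Every scheme $T$ below is cut out by homogeneous polynomials in a finite union of open sets $\{g\neq0\}$, where the $g$ are monomials. All sheaves are quasi-coherent and equivariant.

Write $\D(T)$ for the unbounded derived category of such sheaves, and $\Db(T)$ for the subcategory of complexes with bounded coherent cohomology. As usual, $\Db(T)\cong\Db(\coh[T/\Gamma])$, since every sheaf is the union of its coherent subsheaves. Let $\Perf(T)$ be the thick subcategory generated by the line bundles $\cO_T(\chi)$ with $\chi\in L$. We call its objects \newterm{perfect}. The \newterm{category of singularities} is
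\[
\Dsg(T):=\Db(T)/\Perf(T).
\]

\begin{lemma}\label{lem: generators}
We have $\Hom(\cO_T(-\chi),E[i])=H^i(T,E)_\chi$, and the $\cO_T(\chi)$ are compact generators of $\D(T)$. If $T$ is open in the affine space, then $\Db(T)=\Perf(T)$.
\end{lemma}

\begin{proof}
On an affine chart $T\cap\{g\neq0\}$, sheaves are graded modules and $\cO(\chi)$ is projective. So the groups $\Hom(\cO_T(-\chi),E[i])$ are computed by the degree $\chi$ part of the finite \v{C}ech complex of $E$. This gives the formula and compactness. Localizing the \v{C}ech complex at $g$ recovers $E$ on the chart $\{g\neq0\}$ up to quasi-isomorphism, so $E=0$ if the \v{C}ech complex is acyclic. For the last claim, extend a coherent sheaf to a finitely generated graded module over the polynomial ring and take a finite projective resolution.
\end{proof}

\section{Categories of Singularities}\label{sec: sing}

Let $G$ be a diagonalizable group, and let $B$ be a nonempty open subset of an affine space with $G$-action, of the kind just described. Let $f_1,\dots,f_r$ be homogeneous polynomials whose zero scheme $Z\subseteq B$ has codimension $r\geq 1$ or is empty. As $B$ is smooth, the Koszul complex of $f$ resolves $\cO_Z$. Put
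\[
w:=\sum_{i=1}^r u_if_i,\qquad Y:=\{w=0\}\subseteq B\times\A^r,
\]
where $G$ acts on the coordinates $u_i$ of $\A^r$ so that each $u_if_i$ is invariant. An additional $\gm$ scales the $u_i$, and we call the resulting $\Z$-grading the \newterm{charge}. Sheaves on $B$ and $Z$ are $G$-equivariant, and sheaves on $Y$ are $(G\times\gm)$-equivariant.

Set $\cS:=\cO_B[u_1,\dots,u_r]$ and $\cA:=\cS/(w)$. A sheaf on $Y$ is the same as a $G$-equivariant graded $\cA$-module $\cN=\bigoplus_k\cN_k$ on $B$. We shift charge by the rule $\cN\ang{n}_k=\cN_{k-n}$. Since $w\neq0$, there is an exact sequence
\begin{equation}\label{eq: two term}
0\longrightarrow\cS\ang{1}\overset{w}{\longrightarrow}\cS\longrightarrow\cA\longrightarrow0.
\end{equation}
For a sheaf $F$ on $Z$, the module $\Phi F:=F\otimes_{\cO_B}\cS$ is killed by $w$, so it is a sheaf on $Y$. The functor $\Phi$ is exact and preserves direct sums and coherence.

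\begin{theorem}[cf.\ \cite{Isi13, Shi12}]\label{thm: sing}
The functor $\Phi$ induces an equivalence $\Db(Z)\cong\Dsg(Y)$.
\end{theorem}

We begin with the lemma on Koszul homology. For a commutative ring $S$, a vector $a\in S^r$ and an $S$-module $F$, let $H_p(a;F)$ be the homology of $F\otimes\bigwedge^\bullet S^r$ under the contraction $\iota_a$.

\begin{lemma}\label{lem: Koszul}
Let $a,b\in S^r$. Suppose that $w=\sum a_ib_i$ is a nonzerodivisor and that $H_p(a;S)=0$ for $p>0$. Then $H_p(a;S/w)=0$ for $p>1$, and exterior multiplication by $b$ is an isomorphism
\[
S/(a)=H_0(a;S/w)\longrightarrow H_1(a;S/w).
\]
\end{lemma}

\begin{proof}
Take the long exact sequence of $0\to S\xrightarrow{w}S\to S/w\to0$. It gives the vanishing. Since $w$ kills $S/(a)$, it also shows that the connecting map $H_1(a;S/w)\to S/(a)$ is an isomorphism. This map sends the class of $b$ to $1$, because $\iota_ab=w$.
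\end{proof}

\begin{lemma}\label{lem: Homs}
The functor $\Phi\colon\Db(Z)\to\Db(Y)$ is fully faithful. Moreover,
\[
\Hom(\Phi E,\cA(\chi)\ang{n}[i])=0
\]
for all $E\in\Db(Z)$, all characters $\chi$ of $G$, all $i\in\Z$ and all $n\geq0$.
\end{lemma}

\begin{proof}
For the first claim, it suffices to show that $\Hom(E,F[i])\to\Hom(\Phi E,\Phi F[i])$ is bijective for all coherent sheaves $F$ and all $i$. The objects $E\in\D(Z)$ with this property form a localizing subcategory, and so do those satisfying the second claim. By (T1) and twisting, we may take $E=\cO_Z$. Now replace $F$, or $\cA(\chi)\ang{n}$, by the terms of its \v{C}ech resolution for a cover of $B$. Since $\Phi$ commutes with restriction to and pushforward from the affine charts, adjunction reduces us to the case where $B$ is affine. We then regard $\cS$ and $\cA$ as rings.

Let $\Lambda^p:=\bigwedge^p\kappa^r$, where the $i$-th basis vector has the $G$-degree of $f_i$ and charge $0$. Consider Tate's complex
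\[
\bigoplus_{k,p\geq0}\cA\ang{k}\otimes\Lambda^p,\qquad d=\iota_f+u\wedge{},
\]
with the $(k,p)$ term in homological degree $2k+p$. Here $\iota_f$ maps $(k,p)$ to $(k,p-1)$, while $u\wedge{}$ maps $(k,p)$ to $(k-1,p+1)$ and is zero for $k=0$. The two maps anticommute because $w=0$ in $\cA$. They make a double complex with finitely many terms in each total degree.

Apply Lemma~\ref{lem: Koszul} with $(a,b)=(f,u)$. The $\iota_f$-homology lies in the positions $(k,0)$ and $(k,1)$, and $u\wedge{}$ maps the homology at $(k,0)$ isomorphically to that at $(k-1,1)$ for $k\geq1$. Only $\cA/(f)=\Phi\cO_Z$ survives, at $(0,0)$. So Tate's complex is a free resolution of $\Phi\cO_Z$.

Let $\cN$ be a module with $\cN_k=0$ for $k<0$. By the resolution, the groups $\Hom(\Phi\cO_Z,\cN[i])$ are the $G$-invariants in the cohomology of
\[
\bigoplus_{k,p\geq0}\cN_k\otimes(\Lambda^p)^*=\cN\otimes(\Lambda^\bullet)^*,\qquad d=\iota_u+f\wedge{}.
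\]
This time take $\iota_u$-homology first, which gives $H_\bullet(u;\cN)$. For $\cN=\Phi F$, it is $F$ in position $(0,0)$ and zero elsewhere. So the groups vanish for $i\neq0$, and evaluation at $1$ identifies $\Hom(\Phi\cO_Z,\Phi F)$ with $F^G=\Hom(\cO_Z,F)$. This proves the first claim. For $\cN=\cA(\chi)\ang{n}$ with $n\geq0$, Lemma~\ref{lem: Koszul} with $(a,b)=(u,f)$ shows that the complex is acyclic. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sing}]
\emph{Full faithfulness.} We form $\Dsg(Y)$ in two steps. First take the quotient of $\Db(Y)$ by the thick subcategory generated by the $\cA(\chi)\ang{n}$ with $n<0$. By Lemma~\ref{lem: generators}, these have no nonzero maps to complexes concentrated in nonnegative charges. By (T3), maps into such complexes are unchanged, so both claims of Lemma~\ref{lem: Homs} remain true in the quotient. Next take the quotient by the thick subcategory generated by the $\cA(\chi)\ang{n}$ with $n\geq0$. By the second claim and (T3), maps out of $\Phi E$ are unchanged. Hence $\Phi\colon\Db(Z)\to\Dsg(Y)$ is fully faithful, and its essential image is a triangulated subcategory.

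\emph{Essential surjectivity.} Since $\Db(B)=\Perf(B)$, the complex $E\Lot_{\cO_B}\cA$ is perfect on $Y$ for every $E\in\Db(B)$. If $F$ is a coherent sheaf on $Z$, then \eqref{eq: two term} shows that the cohomology of $F\Lot_{\cO_B}\cA$ consists of $\Phi F$ in degree $0$ and $\Phi F\ang{1}$ in degree $-1$. Thus $\Phi F\cong\Phi F\ang{1}[2]$ in $\Dsg(Y)$, and the image of $\Phi$ contains $\Phi F\ang{b}$ for every $b\in\Z$. It remains to represent each object of $\Dsg(Y)$ by a complex whose cohomology sheaves have this form.

For a complex $\cN$ of $\cS$-modules, let $K(\cN):=\cN\Lot_{\cS}\cO_B$ be the Koszul complex of $u$ on $\cN$. If $\cN\in\Db(Y)$, the cohomology of $K(\cN)$ is bounded and coherent over $\cO_B$. So there are integers $a\leq b$ such that, in $\Db(B)$,
\begin{equation}\label{eq: range}
\cN_k=0\ \text{ for }k<a,\qquad K(\cN)_k=0\ \text{ for }k>b.
\end{equation}
Suppose $a<b$. The multiplication map $\cN_a\Lot_{\cO_B}\cA\ang{a}\to\cN$ is an isomorphism in charges at most $a$. Its source is perfect, and by \eqref{eq: two term} the functor $K$ takes the source to a complex with cohomology only in charges $a$ and $a+1$. So the cone is isomorphic to $\cN$ in $\Dsg(Y)$ and satisfies \eqref{eq: range} with $a+1$ in place of $a$. Repeating this step, we may assume $a=b$.

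Let $\mathcal C$ be the cone of the map $\cN_b\otimes_{\cO_B}\cS\ang{b}\to\cN$ of complexes of $\cS$-modules. Then $\mathcal C_k=0$ for $k\leq b$, and $K(\mathcal C)_k=0$ for $k>b$. If $k$ were the least charge with $\mathcal C_k\neq0$, the Koszul complex would give $K(\mathcal C)_k\cong\mathcal C_k$, a contradiction. Hence $\mathcal C=0$, and each cohomology sheaf of $\cN$ has the form $F\otimes_{\cO_B}\cS\ang{b}$ with $F$ coherent on $B$. This sheaf is killed by $w$, so $\sum f_is\otimes u_i=0$ for every local section $s$ of $F$. Therefore every $f_i$ kills $F$. So $F$ is a sheaf on $Z$ and the cohomology sheaf is $\Phi F\ang{b}$, as required.
\end{proof}

\section{Wall Crossing on Affine Space}\label{sec: walls}

In this section $\nu$ may be any finite set. Let $\Gamma\subseteq\gm^\nu$ be a closed subgroup with character group $L$, acting on $\A^\nu=\operatorname{Spec}\kappa[z_v\mid v\in\nu]$. Let $w$ be a nonzero homogeneous polynomial of degree $\omega\in L$. The degrees of the $z_v$ give vectors $\delta_v$ that span $V:=(L/\Z\omega)\otimes\R$. We assume the Calabi--Yau condition
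\begin{equation}\label{eq: CY}
\sum_{v\in\nu}\delta_v=0.
\end{equation}

For $I\subseteq\nu$, put $C_I:=\Cone(\delta_v\mid v\in I)$. For $\theta\in V$, define
\[
X_\theta:=\bigcup_{I\,:\,\theta\in C_I}\{z_v\neq0\text{ for all }v\in I\},\qquad Y_\theta:=X_\theta\cap\{w=0\}.
\]
A \newterm{wall} is any hyperplane in $V$ spanned by some of the $\delta_v$. A point is \newterm{generic} if it lies on no wall, and a \newterm{chamber} is a connected component of the set of generic points. Each $C_I$ either lies in a wall or is an intersection of half-spaces bounded by walls. So a chamber that meets $C_I$ is contained in it, and $X_\theta$ is constant on chambers.

\begin{theorem}[cf.\ \cite{HW12}]\label{thm: walls}
For any generic $\theta,\theta'\in V$, there is an equivalence $\Dsg(Y_\theta)\cong\Dsg(Y_{\theta'})$.
\end{theorem}

A general line segment between two chambers meets the walls one at a time. It is therefore enough to compare points $\theta_+$ and $\theta_-$ in two chambers whose closures share a point $\theta_0$ lying on exactly one wall. We may take $\theta_0$ to be rational. Let $\lambda\colon L/\Z\omega\to\Z$ be an equation for this wall with $\lambda(\theta_+)>0$. We call $\lambda(\chi)$ the \newterm{weight} of $\chi\in L$, and we put $\lambda_v:=\lambda(\delta_v)$. Write $X_\pm,X_0,Y_\pm,Y_0$ for the spaces attached to $\theta_\pm$ and $\theta_0$. The following description is well known; see Section 4.5 of \cite{HHP08}.

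\begin{lemma}\label{lem: wall}
The set $X_0$ is a union of open sets $\{g\neq0\}$ with $g$ a monomial of weight $0$, and
\[
X_\pm=X_0\setminus\{z_v=0\text{ for all $v$ with }\pm\lambda_v>0\}.
\]
\end{lemma}

\begin{proof}
If $\theta_0\in C_I$, then a positive multiple of $\theta_0$ equals $\sum_{v\in I}a_v\delta_v$ with $a_v\in\Z_{\geq0}$. The monomial $g=\prod_{v\in I}z_v^{a_v}$ has weight $0$. The set $\{g\neq0\}$ lies in $X_0$ and contains the open set indexed by $I$. This proves the first claim.

If $\theta_+\in C_I$, then $C_I$ contains the closure of the chamber of $\theta_+$, so it contains $\theta_0$. Also $\lambda_v>0$ for some $v\in I$. Conversely, suppose that $\theta_0\in C_I$ and that $\lambda_v>0$ for some $v\in I$. For small $\epsilon>0$, the point $\theta_0+\epsilon\delta_v$ lies both in $C_I$ and in the chamber of $\theta_+$. Hence $\theta_+\in C_I$. The argument for $\theta_-$ is the same.
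\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: walls}]
By \eqref{eq: CY}, we have
\[
\eta:=\sum_{\lambda_v>0}\lambda_v=-\sum_{\lambda_v<0}\lambda_v>0.
\]
Call $\cO(\chi)$ a \newterm{window bundle} if $0\leq\lambda(\chi)<\eta$. Let $T$ stand for either $X$ or $Y$.

\emph{The window bundles generate $\Perf(T_\pm)$.} The Koszul complex of the $z_v$ with $\pm\lambda_v>0$ is exact on $T_\pm$. Its two end terms are line bundles whose weights differ by $\eta$, and the other terms are sums of line bundles of strictly intermediate weights. Twist it so that $\cO(\chi)$ is an end term. If $\lambda(\chi)\geq\eta$, this expresses $\cO(\chi)$ through line bundles with weights in $[0,\lambda(\chi))$. If $\lambda(\chi)<0$, we use the other end and get weights in $(\lambda(\chi),\eta)$. The claim follows by induction.

\emph{Restriction from $T_0$ to $T_\pm$ preserves all Ext groups between window bundles.} We must show that
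\begin{equation}\label{eq: restriction}
H^i(T_0,\cO)_\chi\longrightarrow H^i(T_\pm,\cO)_\chi
\end{equation}
is bijective for all $i$ when $|\lambda(\chi)|<\eta$. First let $T=X$. By Lemma~\ref{lem: wall} and Mayer--Vietoris, it suffices to check this over an open set $\{g\neq0\}\subseteq X_0$ with $g$ a monomial of weight $0$. For the sign $+$, the obstruction is the local cohomology of $\kappa[z]$ with respect to the ideal $(z_v\mid\lambda_v>0)$, localized at $g$. By the usual \v{C}ech computation, this local cohomology is spanned by the monomials $\prod z_v^{a_v}$ with $a_v<0$ when $\lambda_v>0$ and $a_v\geq0$ otherwise. Their weights are at most $-\eta$, and inverting $g$ introduces no new weights. For the sign $-$, the weights are likewise at least $\eta$. So \eqref{eq: restriction} is bijective for $T=X$. Since $\lambda(\omega)=0$, the case $T=Y$ follows from the five lemma and the sequence
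\begin{equation}\label{eq: divisor}
0\longrightarrow\cO_X(-\omega)\overset{w}{\longrightarrow}\cO_X\longrightarrow\cO_Y\longrightarrow0.
\end{equation}

\emph{The equivalence.} Let $\cW_T\subseteq\D(T_0)$ be the localizing subcategory generated by the window bundles, and let $\mathcal P_T\subseteq\cW_T$ be the thick subcategory that they generate. By the two claims, Lemma~\ref{lem: generators} and (T2), the restriction functors
\[
\D(T_+)\longleftarrow\cW_T\longrightarrow\D(T_-)
\]
are equivalences, and they identify $\mathcal P_T$ with $\Perf(T_\pm)$.

Let $j\colon Y_0\to X_0$ be the inclusion. By \eqref{eq: divisor}, the functor $j_*$ takes window bundles into $\cW_X$. It preserves direct sums, so $j_*\cW_Y\subseteq\cW_X$. For $\cN\in\cW_Y$, we therefore have
\[
\cN|_{Y_\pm}\in\Db(Y_\pm)\iff(j_*\cN)|_{X_\pm}\in\Db(X_\pm)\iff j_*\cN\in\mathcal P_X,
\]
where the second step uses $\Db(X_\pm)=\Perf(X_\pm)$. The last condition does not involve the sign. So the equivalence $\D(Y_+)\cong\D(Y_-)$ respects both $\Db$ and $\Perf$, and it descends to $\Dsg$.
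\end{proof}

\section{The Toric Setting}\label{sec: toric}

We return to the notation of Section~\ref{sec: cones}. Embed $\oM$ in $\Z^\nu$ by $m\mapsto(\ang{m,v})_{v\in\nu}$. Let $G\subseteq\Gamma\subseteq\gm^\nu$ be the subgroups whose character groups are, respectively,
\[
\Z^\nu/\oM\qquad\text{and}\qquad L:=\Z^\nu/\{m\in\oM\mid\ang{m,\dg^\vee}=0\}.
\]
All elements of $\mu$ have the same class $\omega\in L$, and $L/\Z\omega=\Z^\nu/\oM$. The polynomial
\[
w:=\sum_{m\in\mu}c_m\prod_{v\in\nu}z_v^{\ang{m,v}}
\]
is homogeneous of degree $\omega$. Condition \eqref{eq: CY} holds in $V=\R^\nu/\oM_\R$ because $\dg\in\oM$ maps to $(1,\dots,1)$. Note that $\Gamma$, $w$ and the spaces $X_\theta$ and $Y_\theta$ are defined without reference to a splitting.

Now choose a splitting. Put $u_i:=z_{e_i}$ and $\nu^\circ:=\nu\setminus\{e_1,\dots,e_r\}$. The partition of $\mu$ gives
\[
w=\sum_{i=1}^r u_if_i\qquad\text{with}\qquad f_i\in\kappa[z_v\mid v\in\nu^\circ].
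\]
Since $\sum e_i=\dg^\vee$, the total degree in the $u_i$ is a well-defined homomorphism $L\to\Z$. It sends $\omega$ to $1$, so it gives a decomposition $\Gamma=G\times\gm$ in which $\gm$ scales the $u_i$ and fixes the other coordinates.

Choose also an admissible fan $\Sigma$. The $v_\rho$ are distinct elements of $\nu^\circ$. Let $\nu^*$ be the set of the remaining elements of $\nu^\circ$, and put
\[
B:=U_\Sigma\times\gm^{\nu^*}\subseteq\A^{\nu^\circ}.
\]

\begin{lemma}\label{lem: slice}
There is an isomorphism $[B/G]\cong\cX_\Sigma$ that takes the zero locus of $f_1,\dots,f_r$ to $\cZ$.
\end{lemma}

\begin{proof}
The $e_i$ are part of a basis of $\oN$, so forgetting their coordinates identifies $G$ with the kernel of $\gm^{\nu^\circ}\to N\otimes\gm$. The $n_\rho$ span $N_\R$, so the projection $G\to\gm^{\nu^*}$ is surjective. Its kernel is $G_\Sigma$. Hence $[B/G]$ is the quotient of the slice $U_\Sigma\times\{1\}$ by $G_\Sigma$. On this slice, $f_i$ restricts to $w_i$.
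\end{proof}

The next statement corresponds to Proposition 2.12 of \cite{BL18}, which is phrased in terms of triangulations.

\begin{proposition}\label{prop: chamber}
There is a generic $\theta\in V$ with $X_\theta=B\times\A^r$.
\end{proposition}

\begin{proof}
For a maximal cone $\tau\in\Sigma$, put $J_\tau:=\{e_1,\dots,e_r\}\cup\{v_\rho\mid\rho\subseteq\tau\}$. We first check that the cones $\Cone(J_\tau)$ cover $\sigma^\vee$. An element of $\sigma^\vee$ with image $n\in N_\R$ equals $\tilde n+\sum a_ie_i$, where $a_i\geq0$ is its minimum on $\Delta_i$. The map $n\mapsto\tilde n$ is linear on each $\tau$, because $\Sigma$ refines the normal fan of every summand $\Delta_i$ of $\Delta$. So $\tilde n\in\Cone(J_\tau)$ when $n\in\tau$, which proves the covering.

Let $P\subseteq M_\R$ be a polytope with normal fan $\Sigma$. For $v\in\oN_\R$, put $\varphi(v):=-\min_{p\in P}\ang{p,v}$. This function is linear on each $\Cone(J_\tau)$ and vanishes on the $e_i$. Let $\theta$ be the class of a vector $h\in\R^\nu$ with
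\[
h_v=\varphi(v)\ \text{ for }v\notin\nu^*,\qquad h_v>\varphi(v)\ \text{ for }v\in\nu^*.
\]
As $\Sigma$ is simplicial, the facets of $P$ can be moved slightly and independently without changing the normal fan. So $h$ can range over a nonempty open subset of $\R^{\nu^\circ}$. This subspace surjects onto $V$, so we may take $\theta$ to be generic.

Consider a point of $\A^\nu$, and let $J\subseteq\nu$ index its vanishing coordinates. The point lies in $B\times\A^r$ if and only if $J\subseteq J_\tau$ for some $\tau$. It lies in $X_\theta$ if and only if $\theta\in C_{\nu\setminus J}$, that is, if and only if some $m\in\oM_\R$ satisfies
\begin{equation}\label{eq: tight}
h_v+\ang{m,v}\geq0\ \text{ for all }v\in\nu,\ \text{ with equality for }v\in J.
\end{equation}
If $J\subseteq J_\tau$, then the vertex of $P$ corresponding to $\tau$ is such an $m$.

Conversely, suppose that $m$ satisfies \eqref{eq: tight}. The function $\psi:=\varphi+\ang{m,-}$ is nonnegative on each $J_\tau$, and hence on $\sigma^\vee$. For $v\in J$, we get
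\[
0\leq\psi(v)\leq h_v+\ang{m,v}=0,
\]
so $\psi(v)=0$ and $v\notin\nu^*$. Put $s:=\sum_{v\in J}v$, and let $p$ be a vertex of $P$ that minimizes $\ang{-,s}$. Then
\[
\sum_{v\in J}\bigl(\varphi(v)+\ang{p,v}\bigr)=-\ang{m,s}-\varphi(s)=-\psi(s)\leq0.
\]
Every term on the left is nonnegative, so every term vanishes. This says that the image of $J$ in $N_\R$ lies in the normal cone $\tau$ of $P$ at $p$. As $J$ avoids $\nu^*$, we conclude that $J\subseteq J_\tau$.
\end{proof}

\section{Proof of the Batyrev--Nill Conjecture}\label{sec: proof}

Let $\sigma$ be a reflexive Gorenstein cone of index $r$, and let $c\in\kappa^\mu$. Take two splittings of $\dg^\vee$, with admissible fans $\Sigma$ and $\Sigma'$. Let $\cZ\subseteq\cX_\Sigma$ and $\cZ'\subseteq\cX_{\Sigma'}$ be the stacks defined by \eqref{eq: Z}.

\begin{theorem}\label{thm: main}
If $\cZ$ and $\cZ'$ have the expected dimension $\dim\sigma-2r$, then
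\[
\Db(\coh\cZ)\cong\Db(\coh\cZ').
\]
\end{theorem}

\begin{proof}
Form $\Gamma$ and $w$ as in Section~\ref{sec: toric}. The first splitting gives decompositions $\Gamma=G\times\gm$ and $w=\sum u_if_i$, and the fan $\Sigma$ gives an open set $B$. By Lemma~\ref{lem: slice}, we have $\cZ\cong[Z/G]$, where $Z\subseteq B$ is the zero scheme of the $f_i$. The hypothesis says that $Z$ has codimension $r$, and in particular $w\neq0$. By Proposition~\ref{prop: chamber}, the hypersurface $\{w=0\}\subseteq B\times\A^r$ is $Y_\theta$ for some generic $\theta$. Theorem~\ref{thm: sing} now gives $\Db(\coh\cZ)\cong\Dsg(Y_\theta)$.

In the same way, the second splitting gives $\Db(\coh\cZ')\cong\Dsg(Y_{\theta'})$ for some generic $\theta'$, with the same $\Gamma$ and the same $w$. By Theorem~\ref{thm: walls},
\[
\Db(\coh\cZ)\cong\Dsg(Y_\theta)\cong\Dsg(Y_{\theta'})\cong\Db(\coh\cZ').\qedhere
\]
\end{proof}

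\begin{remark}
The two splittings give different product decompositions of $\Gamma$, and hence different charges. In \cite{FK17} these are matched by an explicit automorphism. No such step is needed here, because Section~\ref{sec: walls} does not use a decomposition of $\Gamma$.
\end{remark}

\end{document}
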